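\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Prime clusters with square-free translates]{A short proof of the Baker--Pollack theorem on prime clusters with square-free translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Pollack showed that a well-distributed set of integers contains bounded clusters of primes $p$ for which finitely many given translates $p-b$ are square-free. We give a short proof that uses only Mertens' estimates and the fundamental lemma of the sieve. The small primes are sifted out first. Maynard's weights are then bounded, so the square factors can be removed by an unweighted count. Several hypotheses are relaxed along the way. One hypothesis of the original statement needs a small correction, and we determine for which sets of translates it is needed.
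\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Maynard \cite{may}, obtained independently by Tao, there are sets $\mc S$ of $t$ arbitrarily large primes whose diameter $D(\mc S)=\max\mc S-\min\mc S$ is bounded in terms of $t$. Baker and Zhao \cite{BZ} found such clusters inside sets $\mc A$ that are well distributed in arithmetic progressions. Baker and Pollack \cite[Theorem 1]{BP} showed that one can also make $p-b$ square-free for every $p\in\mc S$ and every $b$ in a given finite set $\mc R$. This note gives a simpler proof of their theorem. All references to \cite{BP} are to the arXiv version.

\begin{dfn}
Following \cite{BP}, call a finite set $\mc R$ of nonzero integers \emph{reasonable} if it misses some reduced class modulo $p^2$ for each prime $p$. Let $Q=Q(\mc R)$ be the product of the primes $p$ for which $\mc R$ meets every reduced class modulo $p$.
\end{dfn}

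For example, if $\mc R=\{b\}$, then $Q=1$ for even $b$ and $Q=2$ for odd $b$.

We keep most of the notation of \cite{BP}. Thus $\mc L=\log N$, $P(z)=\prod_{p<z}p$, the set of primes is $\mb P$, and $X(E;\cdot)$ is the indicator function of $E$. For a given $k$, put
\[K=(|\mc R|+1)k+1,\qquad P=P(K).\]
Every prime factor of $Q$ is at most $|\mc R|+1$, so $Q\mid P$. If $F$ is a smooth real function on $\mb R^k$ supported on the simplex $\{\bs x\in[0,1]^k:x_1+\dots+x_k\le1\}$, write
\[I(F)=\int F^2\,d\bs x,\qquad J_m(F)=\int\Big(\int F\,dx_m\Big)^2\prod_{i\ne m}dx_i .\]
Let $M_k$ be the supremum of $\sum_{m=1}^kJ_m(F)/I(F)$ over those $F$ for which all these integrals are positive. Since $I$ and $J_m$ are continuous in the $L^2$ norm, $M_k$ does not change if smoothness is required only on the simplex.

\begin{thm}\label{thm1}
Fix a reasonable set $\mc R$, multiples $0\le h_1<\dots<h_k$ of $P^2$, an integer $t\ge1$, and constants $\theta,\e\in(0,1)$ and $\kappa>0$ with
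\begin{equation}\label{Mk}
M_k>\frac{2t-2}{\kappa\theta}.
\end{equation}
Let $N$ be sufficiently large, let $\mc A\subset[N,N+M)\cap\mb Z$, and let
\begin{equation}\label{size}
N^{1/2}\mc L^{k+1}\le Y\le M\le N.
\end{equation}
Let $\rho(n)\le X(\mb P;n)$ be a function on $[N,2N)\cap\mb Z$ that vanishes when $n$ has a prime factor below $N^{\theta/2}$, and let $Y_m\ge(\kappa+o(1))Y\mc L^{-1}$ for $1\le m\le k$. Put
\begin{align*}
V(q)&=\max_a\Bigg|\sum_{n\equiv a\ (\mathrm{mod}\ q)}X(\mc A;n)-\frac Yq\Bigg|,\\
V_m(q)&=\max_{(a,q)=1}\Bigg|\sum_{n\equiv a\ (\mathrm{mod}\ q)}\rho(n)X((\mc A+h_m)\cap\mc A;n)-\frac{Y_m}{\phi(q)}\Bigg|.
\end{align*}
Assume that
\begin{align}
\sum_{\substack{q\le N^\theta\\(q,d)=1}}\mu^2(q)\tau_k(q)V(dq)&\ll Y\mc L^{-k-\e}d^{-1}&&\big(1\le d\le(M/Y)^2\mc L^{2k+3}\big),\label{HA}\\
\sum_{\substack{q\le N^\theta\\P\mid q}}\mu^2(q)\tau_k(q)V_m(Qq)&\ll Y\mc L^{-k-\e}&&(1\le m\le k).\label{HP}
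\end{align}
Then for at least $Y\mc L^{-k-\e}$ integers $n$, at least $t$ of $n+h_1,\dots,n+h_k$ are primes in $\mc A$, and all the numbers $n+h_m-b$ $(1\le m\le k,\ b\in\mc R)$ are square-free. In particular, $\mc A$ contains a set $\mc S$ of $t$ primes with $D(\mc S)\le h_k-h_1$ and with $p-b$ square-free for all $p\in\mc S$, $b\in\mc R$.
\end{thm}

Let us compare this with \cite[Theorem 1]{BP}, where $\kappa$ is called $b$. The size conditions there give $Y\gg N^{1/2}\mc L^{18k}$, and hence \eqref{size}. That theorem makes two assertions. The first assumes \eqref{HA} at least for $d\le(M/Y)^4\mc L^{36k}$, and the second assumes it for $d\le(M/Y)^2N^{2\e}$. Both ranges contain ours. We also have $\tau_k$ in place of $\tau_{3k}$, and we do not need the conditions $\theta<3/4$, $Y\gg N^{\theta+1/4}$ and $h_i-h_j+b\ne0$ $(b\in\mc R)$.

The remaining difference is that \cite[(1.9)]{BP} has $V_m(q)$, summed over all square-free $q\le N^\theta$, where \eqref{HP} has $V_m(Qq)$. If $Q=1$, Theorem~\ref{thm1} therefore contains both assertions exactly as they are stated. If $Q>1$, the factor $Q$ is a necessary correction.

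\begin{thm}\label{thm2}
Let $\mc R$ be any reasonable set with $Q>1$. Then \cite[Theorem 1]{BP}, with its hypothesis \textup{(1.9)} imposed only on square-free moduli, is false for $t=2$. In particular, $V_m(Qq)$ cannot be replaced by $V_m(q)$ in \eqref{HP}.
\end{thm}

The proof in \cite{BP} already relies on such a correction, since it applies (1.9) to moduli divisible by $P^2$. The correction costs nothing when one has a Bombieri--Vinogradov estimate over all moduli, because \eqref{Mk} allows $\theta$ to be decreased slightly.

In \cite{BP} the square factors are removed while Maynard's weights are still in place. That proof imports the asymptotic formulae of \cite{BZ}, a further evaluation of the weights in classes modulo $p^2$ based on \cite{PT}, and a mean square bound for the weights from \cite{poll}. It then treats large $p$ by a different argument for each of the two assertions. We use none of these results. Our Maynard weight involves only primes larger than a small fixed power of $N$, and the smaller primes are left to the fundamental lemma. The weight is then bounded, coprimality conditions between its variables can be dropped trivially, and its main terms follow from orthogonality. Once it has produced many clusters we discard it, and simply count the clusters that have a square factor in some translate.

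The tools have earlier sources. The product of an upper bound sieve for the small primes and a Maynard weight for the large ones appears in the treatment of bounded gaps in Ford's lecture notes \cite{ford}. The coefficients $\lambda_{\bs d}$ below are those of \cite{may}, and the expansion of such weights in Ramanujan sums goes back to Selberg. Passing from a weighted sum to a count, by bounding the weight on almost primes, is an idea of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} that was also used by Maynard \cite{dense}. The count in \cite[Theorem 3.1]{dense} would not suffice here: it requires a saving of $\mc L^{100k^2}$ and does not reach the threshold \eqref{Mk}.

\section{Lemmas for the proof of Theorem \ref{thm1}}

We quote the fundamental lemma of the sieve in the following form.

\begin{lem}\label{FL}
Let $2\le z\le y$ and $s=\log y/\log z$. There are numbers $\beta_e^\pm\in[-1,1]$, vanishing for $e>y$, with the following properties. For every $T\mid P(z)$ and every integer $n$,
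\begin{equation}\label{FL1}
\sum_{e\mid(n,T)}\beta_e^-\le \mathbf 1_{(n,T)=1}\le\sum_{e\mid(n,T)}\beta_e^+ .
\end{equation}
If $g$ is multiplicative and $0\le g(p)\le\min(k/p,1/2)$ for $p\mid T$, then
\begin{equation}\label{FL2}
\sum_{e\mid T}\beta_e^\pm g(e)=\big(1+O_k(\exp(-s))\big)\prod_{p\mid T}(1-g(p)).
\end{equation}
\end{lem}

This is \cite[Fundamental Lemma 6.3]{IK} in dimension $k$, with $g(p)=0$ for $p\nmid T$. (One needs from there only the upper bound for $\beta^+$ and the lower bound for $\beta^-$. The opposite bounds follow by averaging \eqref{FL1}, with each $p$ dividing $n$ independently with probability $g(p)$.)

By \eqref{Mk}, we can fix $F$ with $I=I(F)>0$ and $J_m=J_m(F)>0$, and $\delta\in(0,\theta/2)$, such that
\begin{equation}\label{Delta}
\Delta:=\kappa\Big(\frac\theta2-\delta\Big)\sum_{m=1}^kJ_m-(t-1)I>0.
\end{equation}
Let $u$ be a large constant, to be chosen later, and put
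\[R=N^{\theta/2-\delta},\qquad z=R^{1/u},\qquad G=\log R\prod_{p<z}\Big(1-\frac1p\Big).\]
Implied constants may depend on $F$, $\delta$ and the fixed data of Theorem~\ref{thm1}. They depend on $u$ only when this is shown by a subscript. We take $N$ large in terms of $u$, so a term $o(1)$ can be absorbed in $O(1/u)$.

Let $\mc N$ be the set of positive integers whose prime factors all lie in $[z,R]$, and let $\mc D$ consist of its square-free members. Mertens' estimates give
\begin{equation}\label{mertens}
G\asymp u,\qquad\sum_{r\in\mc N}\frac1r=\sum_{r\in\mc D}\frac1{\phi(r)}=\prod_{z\le p\le R}\Big(1-\frac1p\Big)^{-1}\ll u.
\end{equation}
We shall use two consequences of the size of $z$.
\begin{enumerate}
\item[(i)] A positive integer up to $3N$ has $O(u)$ prime factors $p\ge z$, counted with multiplicity, and hence $O_u(1)$ divisors in $\mc N$.
\item[(ii)] Consider a sum $\sum a_{\bs r}/(r_1\cdots r_j)$ over $r_i\in\mc N\cap[1,N]$, with $j$ fixed and $a_{\bs r}\ll_u1$. It changes by $o(1)$ if we delete any terms in which $r_1\cdots r_j$ is not square-free, or replace the $r_i$ in the denominator by $\phi(r_i)$.
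\end{enumerate}
Indeed, by \eqref{mertens} the deleted terms contribute $\ll_u\sum_{p\ge z}p^{-2}$, and by (i) we have $r_i/\phi(r_i)=1+O(u/z)$.

For a function $f$ on $\mb R^j$, write $f[\bs n]=f(\log n_1/\log R,\dots,\log n_j/\log R)$.

\begin{lem}\label{integral}
If $f$ is a fixed smooth function on $\mb R^j$ supported on $[0,1]^j$, then
\[\sum_{\bs r\in\mc D^j}\frac{f[\bs r]}{\phi(r_1)\cdots\phi(r_j)}=G^j\Big(\int f+O(1/u)\Big).\]
\end{lem}

\begin{proof}
Comparison with an integral gives
\[\sum_{\bs n\in\mb N^j}\frac{f[\bs n]}{n_1\cdots n_j}=(\log R)^j\Big(\int f+o(1)\Big).\]
Only $n_i\le R$ contribute, so we may write $n_i=a_ir_i$ and sum over all $r_i\in\mc N$ and all $a_i$ composed of primes below $z$. For such integers $a$,
\[\sum_a\frac1a=\frac{\log R}G,\qquad\sum_a\frac{\log a}a=\frac{\log R}G\sum_{p<z}\frac{\log p}{p-1}\ll\frac{\log R}{G}\cdot\frac{\log R}u.\]
Since $f[\bs n]=f[\bs r]+O(\sum_i\log a_i/\log R)$, it follows from \eqref{mertens} that the sum over $\bs n$ also equals
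\[\Big(\frac{\log R}G\Big)^j\Bigg(\sum_{\bs r\in\mc N^j}\frac{f[\bs r]}{r_1\cdots r_j}+O(u^{j-1})\Bigg).\]
Equate the two expressions and apply (ii).
\end{proof}

\begin{lem}\label{weights}
There are numbers $c_{\bs d}\ll_u1$, supported on $\bs d\in\mc D^k$ with $d_1\cdots d_k\le R^2$, such that
\[w(\bs n):=\sum_{d_i\mid n_i\,\forall i}c_{\bs d}\ge0\qquad(\bs n\in\mb Z^k)\]
and, for $1\le m\le k$,
\begin{equation}\label{means}
\sum_{\bs d}\frac{c_{\bs d}}{d_1\cdots d_k}=G^k(I+O(1/u)),\qquad
\sum_{\bs d:\,d_m=1}\frac{c_{\bs d}}{d_1\cdots d_k}=G^{k+1}(J_m+O(1/u)).
\end{equation}
\end{lem}

\begin{proof}
For $r\in\mc D$, let
\[\psi_r(n)=\frac1{\phi(r)}\sum_{d\mid(r,n)}\mu(d)d=\prod_{p\mid r}\psi_p(n).\]
The function $\psi_p$ equals $-1$ on multiples of $p$ and $1/(p-1)$ elsewhere, so it has mean $0$ and mean square $1/(p-1)$. By the Chinese remainder theorem, the $\psi_r$ are orthogonal over a common period, and $\psi_r$ has mean square $1/\phi(r)$. Define
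\[w(\bs n)=\Bigg(\sum_{\bs r\in\mc D^k}F[\bs r]\,\psi_{r_1}(n_1)\cdots\psi_{r_k}(n_k)\Bigg)^2.\]
The sum in parentheses is $\sum_{d_i\mid n_i\,\forall i}\lambda_{\bs d}$, where
\[\lambda_{\bs d}=\Big(\prod_i\mu(d_i)d_i\Big)\sum_{\substack{\bs r\in\mc D^k\\d_i\mid r_i\,\forall i}}\frac{F[\bs r]}{\phi(r_1)\cdots\phi(r_k)}.\]
This is $O_u(1)$ by \eqref{mertens}, and it vanishes unless $\bs d\in\mc D^k$ and $d_1\cdots d_k\le R$. Squaring and using (i), we obtain coefficients $c_{\bs d}$ with the stated size and support.

The first sum in \eqref{means} is the mean value of $w$. The second is its mean value over the other variables when $n_m=1$. By orthogonality and the identity $\psi_r(1)=1/\phi(r)$, these means are
\[\sum_{\bs r\in\mc D^k}\frac{F[\bs r]^2}{\prod_i\phi(r_i)}\qquad\text{and}\qquad
\sum_{r_i\in\mc D\ (i\ne m)}\frac1{\prod_{i\ne m}\phi(r_i)}\Bigg(\sum_{r_m\in\mc D}\frac{F[\bs r]}{\phi(r_m)}\Bigg)^2.\]
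Apply Lemma~\ref{integral} to the first with $j=k$. In the second, expand the square and apply it with $j=k+1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $D_0=\log\mc L/\log\log\mc L$, and put
\[W=QP(D_0),\qquad T=\prod_{D_0\le p<z}p,\qquad\Pi(n)=\prod_{i=1}^k(n+h_i),\qquad Z=\frac YW\prod_{p\mid T}\Big(1-\frac kp\Big).\]
We have $W=\mc L^{o(1)}$, and the product in $Z$ is $\gg\mc L^{-k}$. Hence
\begin{equation}\label{Z}
Y\mc L^{-k-\e}=o(Z).
\end{equation}

Much as in \cite{BP}, we choose a class $\nu_0$ modulo $W$ whose members $n$ satisfy
\begin{equation}\label{local}
p\nmid\Pi(n),\qquad p^2\nmid n+h_m-b\qquad(p<D_0,\ 1\le m\le k,\ b\in\mc R).
\end{equation}
If $p<K$, then $p^2$ divides every $h_m$. We take a reduced class missed by $\mc R$, modulo $p^2$ if $p\mid Q$ and modulo $p$ otherwise. If $K\le p<D_0$, we avoid the classes $-h_m$ and $b-h_m$ modulo $p$, of which there are fewer than $K$. Let $\mc A_0$ be the set of $n\in\mc A$ with $n\equiv\nu_0\pmod W$, and let
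\[\mc G=\{n\in\mc A_0:(\Pi(n),T)=1\text{ and at least $t$ of the $n+h_m$ lie in }\mb P\cap\mc A\}.\]
We shall show that $|\mc G|\gg Z$, and that some $n+h_m-b$ has a square factor for only $o(Z)$ members $n$ of $\mc G$. In view of \eqref{Z}, this will prove the theorem.

\medskip
\emph{Counting the clusters.} Take $\beta_e^\pm$ from Lemma~\ref{FL} with $y=N^\delta$. Then $s\ge\delta u$, so the relative error in \eqref{FL2} is $O(1/u)$. For $n\in\mc A_0$, put
\[\sigma^\pm(n)=\sum_{e\mid(\Pi(n),T)}\beta_e^\pm,\qquad w_n=w(n+h_1,\dots,n+h_k).\]
By Lemma~\ref{weights} and (i),
\begin{equation}\label{bounded}
0\le w_n\ll_u1.
\end{equation}
Consider the sums
\[S_1^\pm=\sum_{n\in\mc A_0}\sigma^\pm(n)w_n,\qquad S_2(m)=\sum_{\substack{n\in\mc A_0\\n+h_m\in\mc A}}\rho(n+h_m)\sigma^+(n)w_n .\]
Expanding $\sigma^\pm(n)w_n$ leads to the conditions
\[n\equiv\nu_0\pmod W,\qquad e\mid\Pi(n),\qquad d_i\mid n+h_i\quad(1\le i\le k).\]
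No prime $p\ge D_0$ divides two of the $n+h_i$. So the conditions are insoluble unless $d_1\cdots d_k$ is square-free, a restriction that we denote by $\sum'$. Under this restriction they define $\tau_k(e)$ classes modulo $Wq$, where $q=ed_1\cdots d_k$. The number $q$ is square-free and coprime to $W$, and $Wq\le WN^\delta R^2\le N^\theta$. By (i), each $q$ arises $O_u(1)$ times. Thus \eqref{HA} with $d=W$, together with \eqref{Z}, gives
\[S_1^\pm=\frac YW\sum_{e\mid T}\beta_e^\pm\frac{\tau_k(e)}e\ \sideset{}{'}\sum_{\bs d}\frac{c_{\bs d}}{d_1\cdots d_k}+o(Z).\]
By \eqref{FL2}, (ii) and \eqref{means},
\begin{equation}\label{S1}
S_1^\pm=ZG^k(I+O(1/u)).
\end{equation}

The prime factors of $q$ are less than $N^{\theta/2}$, so $\rho(n+h_m)=0$ when $(n+h_m,q)>1$. In $S_2(m)$ this forces $d_m=1$ and leaves $(k-1)^{\omega(e)}$ classes, where $\omega(e)$ is the number of prime factors of $e$. On each of these classes $n+h_m$ is coprime to $Wq$. Now $Wq/Q$ is a square-free multiple of $P$, so \eqref{HP} gives
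\[S_2(m)=\frac{Y_m}{\phi(W)}\sum_{e\mid T}\beta_e^+\frac{(k-1)^{\omega(e)}}{\phi(e)}\ \sideset{}{'}\sum_{\bs d:\,d_m=1}\frac{c_{\bs d}}{\phi(d_1)\cdots\phi(d_k)}+o(Z).\]
Since $1-\frac{k-1}{p-1}=(1-\frac kp)(1-\frac1p)^{-1}$, we have
\[\frac1{\phi(W)}\prod_{p\mid T}\Big(1-\frac{k-1}{p-1}\Big)=\frac ZY\cdot\frac{\log R}G.\]
Using \eqref{FL2}, (ii) and \eqref{means} again, we find for large $u$ that
\begin{equation}\label{S2}
\begin{split}
S_2(m)&=\frac{Y_m\log R}Y\,ZG^k(J_m+O(1/u))+o(Z)\\
&\ge ZG^k\big(\kappa(\theta/2-\delta)J_m+O(1/u)\big).
\end{split}
\end{equation}

For every $n\in\mc A_0$ we have
\[\sigma^+(n)\Bigg(\sum_{m:\,n+h_m\in\mc A}\rho(n+h_m)-(t-1)\Bigg)\le k\big(X(\mc G;n)+\sigma^+(n)-\sigma^-(n)\big).\]
Indeed, $\sigma^+(n)\ge\max(0,\sigma^-(n))$ by \eqref{FL1}. If fewer than $t$ of the $n+h_m$ lie in $\mb P\cap\mc A$, the left side is therefore at most $0$ and the right side is at least $0$. Otherwise the left side is at most $k\sigma^+(n)$, and $\sigma^-(n)\le X(\mc G;n)$ by \eqref{FL1}. Multiply by $w_n$ and sum over $n$. By \eqref{S1}, \eqref{S2} and \eqref{Delta},
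\[k\sum_{n\in\mc G}w_n\ge\sum_{m=1}^kS_2(m)-(t-1)S_1^+-k(S_1^+-S_1^-)\ge ZG^k(\Delta+O(1/u)).\]
We now fix $u$ so large that the last factor is at least $\Delta/2$. Then \eqref{bounded} gives $|\mc G|\gg Z$.

\medskip
\emph{Removing the square factors.} Fix $m$ and $b\in\mc R$, and let $\Omega(p)$ be the number of $n\in\mc G$ with $p^2\mid n+h_m-b$. It vanishes for $p>(3N)^{1/2}$ and, by \eqref{local}, for $p<D_0$. Put $B=(M/Y)\mc L^{k+1}$.

For $D_0\le p\le B$, apply Lemma~\ref{FL} with $T_p=T/(T,p)$ in place of $T$. The value $d=Wp^2$ is allowed in \eqref{HA}, so
\begin{align*}
\Omega(p)&\le\sum_{e\mid T_p}\beta_e^+\,\#\{n\in\mc A_0:p^2\mid n+h_m-b,\ e\mid\Pi(n)\}\\
&=\frac Y{Wp^2}\sum_{e\mid T_p}\beta_e^+\frac{\tau_k(e)}e+O\Big(\frac{Y\mc L^{-k-\e}}{p^2}\Big)\ll\frac Z{p^2}.
\end{align*}
For $p>B$, we use the trivial bound $\Omega(p)\le M/p^2+1$. By \eqref{size} and \eqref{Z},
\[\sum_p\Omega(p)\ll\frac Z{D_0}+\frac MB+N^{1/2}\ll\frac Z{D_0}+Y\mc L^{-k-1}=o(Z).\]
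Summing over the $k|\mc R|$ pairs $m,b$ completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

We construct a random set in which any two nearby elements include one with a translate that is not square-free.

Fix a prime $p_0\mid Q$, and choose $p_0-1$ elements of $\mc R$ representing the reduced classes modulo $p_0$. Let $\mc B$ be the set of integers congruent to one of them modulo $p_0^2$. Each $n\in\mc B$ has $p_0^2\mid n-b$ for some $b\in\mc R$.

Take $t=2$, $\theta=1/4$ and $\kappa=1/(2p_0)$. Since $M_k\to\infty$ as $k\to\infty$ \cite[Proposition 4.3]{may}, we can fix $k$ satisfying \eqref{Mk}. Let $h_m=mP^2\max_{b\in\mc R}|b|$. These numbers form an admissible set compatible with $\mc R$ in the sense of \cite{BP}, and $\mc B+h_m=\mc B$. Put $\gamma=1/(2h_k+1)$, and fix an integer $H\ge h_k$ with $\gamma^{h_k/H}\ge1/2$.

Let $U_j$ $(j\in\mb Z)$ be independent random variables, uniform on $[0,1]$. An integer $n\in[N,2N)$ is placed in $\mc A$ if either
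\begin{enumerate}
\item[(a)] $n\notin\mc B$, and $U_n>U_j$ whenever $0<|j-n|\le h_k$; or
\item[(b)] $n\in\mc B$, and $U_j\le\gamma^{1/H}$ whenever $n-H<j\le n$.
\end{enumerate}
Distinct elements of $\mc A\setminus\mc B$ differ by more than $h_k$. So the conclusion of \cite[Theorem~1]{BP} fails for every outcome.

It remains to find an outcome that satisfies the hypotheses. Each $n\in[N,2N)$ lies in $\mc A$ with probability $\gamma$. Each $n\in\mc B\cap[N+h_m,2N)$ lies in $(\mc A+h_m)\cap\mc A$ with probability $\gamma^{1+h_m/H}$. Accordingly we take
\[M=N,\qquad Y=\gamma N,\qquad\rho(n)=X(\mb P\cap\mc B;n),\qquad Y_m=\frac{\gamma^{1+h_m/H}}{p_0}\int_N^{2N}\frac{dx}{\log x}.\]
Then $Y_m\mc L/Y\to\gamma^{h_m/H}/p_0\ge\kappa$, and only the two distribution hypotheses need checking.

The sum in $V(q)$ has expectation $Y/q+O(1)$. Next let $q$ be square-free and $(a,q)=1$. Whether or not $p_0\mid q$, the conditions $n\in\mc B$ and $n\equiv a\pmod q$ select a proportion $1/(p_0\phi(q))$ of the reduced classes modulo $[p_0^2,q]$. The Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, with a divisor weight inserted by Cauchy's inequality, gives
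\[\sum_{q\le N^{1/3}}\tau_{3k}(q)\max_{(a,q)=1}\Bigg|\sum_{\substack{N\le p<2N\\p\equiv a\ (\mathrm{mod}\ q)}}1-\frac1{\phi(q)}\int_N^{2N}\frac{dx}{\log x}\Bigg|\ll N\mc L^{-k-1}.\]
Hence \cite[(1.9)]{BP} holds if each inner sum is replaced by its expectation.

Finally, the summands in $V(q)$ and $V_m(q)$ are bounded, and two of them are independent once their indices differ by more than $4H$. For a given $q$, the variances of the sums over the various classes therefore total $O(N)$. So the largest deviation of such a sum from its mean has expectation $O(N^{1/2})$. Choose an outcome for which these largest deviations, added over all $q\le N^{1/3}$ and over $V,V_1,\dots,V_k$, total $O(N^{5/6})$. For this outcome,
\[\sum_{q\le N^{1/4}}\mu^2(q)\tau_{3k}(q)V_m(q)\ll Y\mc L^{-k-1}\qquad(1\le m\le k)\]
and
\[\sum_{q\le N^{1/4}}\tau_{3k}(q)V(dq)\le N^{5/6+o(1)}\ll Y\mc L^{-k-1}d^{-1}\qquad(d\le N^{1/12}).\]
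For small $\e$, this range of $d$ contains both of the ranges in \cite[Theorem 1]{BP}. Thus all the hypotheses of that theorem hold. \hfill$\Box$

\end{document}
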